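\documentclass{elsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Proof}{\noindent{\em Proof.} }
\newcommand{\End}{\hfill$\Box$\medskip}

\begin{document}
\begin{frontmatter}

\title{Stationary modulated-amplitude waves of arbitrary period in the 1-$D$ complex Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We continue the two small-amplitude families of stationary modulated-amplitude waves of the cubic complex Ginzburg-Landau equation to infinite period. In the whole Benjamin-Feir-Newell unstable regime, and in an explicit part of the stable one, we prove that a train of holes with single-humped amplitude and minimal period $L$ exists if and only if $L>2\pi/\sqrt\mu$. In an explicit part of the unstable regime we obtain zero-free waves of every minimal period beyond the instability threshold. The branches end at the chirped pulse or at the standing Nozaki-Bekki hole. No small parameter is used.
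\end{abstract}
\end{frontmatter}

\section*{Introduction}

The cubic complex Ginzburg-Landau equation (CGLe)
\begin{equation}
A_t=\mu A+(1+i\alpha)A_{xx}-(1+i\beta)|A|^2A,\qquad \mu>0,\quad \alpha\ne\beta, \label{cgl}
\end{equation}
governs extended systems close to an oscillatory instability~\cite{AK}. Among its coherent structures are the modulated-amplitude waves (MAWs), whose modulus is periodic in space. Numerical continuation has tied long-period MAWs to the transition from phase chaos to defect chaos~\cite{Br}.

Stationary MAWs branch off the state $A=0$ (case I) and, when $1+\alpha\beta<0$, off the homogeneously oscillating state, or HOS (case II). Newton and Sirovich~\cite{NS} treated case II by perturbation theory. Tak\'a\v c~\cite{Ta} and Lan, Garnier and Cvitanovi\'c~\cite{LGC} proved existence in both cases, for periods in an unspecified neighborhood of the bifurcation value.

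Other constructions also need a small quantity. Doelman~\cite{Do} works near the real equation. Cruz-Pacheco and Luce~\cite{CL} work near the nonlinear Schr\"odinger limit, where they find wavetrains that deform into a soliton as the period grows. The standing waves of~\cite{CDW,CDP,CF} require a small exponent, a nearly variational equation or a small amplitude. Equivariant degree theory~\cite{GGK,Gh} gives global branches from $A=0$ with a prescribed symmetry, but it does not control the zeros or the shape of the solutions. In particular, it does not prevent a branch from merging with a multiple copy of a shorter wave.

In this article we supply that control. We show that the amplitude cannot develop a horizontal inflection point between its minimum and its maximum. A shooting argument then carries the local branches of~\cite{LGC} to infinite period.

The results are stated in the next section. In section~\ref{sec:ode} we reduce the stationary equation and prove the estimate on inflection points. Existence is proved in section~\ref{sec:ex}, and the long-period limit is identified in section~\ref{sec:lim}. Appendix~\ref{sec:est} contains the explicit inequalities, and appendix~\ref{sec:top} states the one topological theorem that we use.

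\section{Basic properties of the CGLe and results}

\subsection{Symmetries and parameters}

Complex conjugation changes the signs of $\alpha$ and $\beta$, so in the proofs we take $\beta>\alpha$. We write
\begin{equation}
c=-\frac{1+\alpha\beta}{|\beta-\alpha|},\qquad \sigma=\frac{|\beta-\alpha|}{1+\alpha^2}.
\end{equation}
The Benjamin-Feir-Newell unstable regime is $c>0$. There the HOS loses stability in a periodic box of length $L_0=2\pi/\sqrt{2c\sigma\mu}$. Let $\nu$ be the positive root of $\nu^2+3c\nu=2$, and put
\[
s_p=\frac{1+\nu^2}{6\nu},\qquad \omega_p=\mu\alpha+\frac{\mu(\beta-\alpha)}{1+\sigma s_p}.
\]
The number $\omega_p$ is the frequency of the explicit pulse (\ref{pulse}) below.

\subsection{Unimodal MAWs}

We consider solutions $A=U(x)e^{-i\omega t}$ of two kinds.
\begin{itemize}
\item A {\em unimodal hole train} of period $L$ has $U(0)=0$ and $U'(L/4)=0$, with $|U|$ strictly increasing on $[0,L/4]$.
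\item A {\em unimodal zero-free MAW} of period $L$ has $U(0)\neq0$ and $U'(0)=U'(L/2)=0$, with $|U|$ strictly increasing on $[0,L/2]$.
\end{itemize}
By uniqueness for the ODE, $U$ is odd about a zero of $U$ and even about a zero of $U'$. Hence $L$ is the minimal period in both cases, and a hole train has exactly two zeros per period.

\subsection{Results}

Limits below are locally uniform, up to a constant phase.

\begin{theorem}[Case I]\label{T1}
Assume that
\[
1+\alpha\beta\le0\qquad\mbox{or}\qquad |\beta-\alpha|\le\frac{3\sqrt6}{11}\,(1+\alpha\beta).
\]
Then a unimodal hole train of period $L$ exists if and only if $L>2\pi/\sqrt\mu$. All these periods occur on one connected set of unimodal hole trains, which bifurcates from $A=0$. As $L\to\infty$ on this set, the solution centered at a maximum tends to the pulse under the first hypothesis. Under the second, the solution centered at a zero tends to the standing Nozaki-Bekki hole.
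\end{theorem}

\begin{theorem}[Case II]\label{T2}
(a) If $|\beta-\alpha|\le-(1+\alpha\beta)$, a unimodal zero-free MAW of period $L$ exists for every $L>L_0$. All these periods occur on one connected set of such MAWs, which bifurcates from the HOS and tends to the pulse as $L\to\infty$.

(b) If $|\beta-\alpha|>-3(1+\alpha\beta)$, the periods of unimodal zero-free MAWs are bounded. If $1+\alpha\beta\ge0$, there is no such MAW.
\end{theorem}

\begin{theorem}[All coefficients]\label{T3}
For any $\alpha\neq\beta$ and any $\omega$ strictly between $\mu\alpha$ and $\omega_p$, there is a unimodal hole train of frequency $\omega$.
\end{theorem}

In terms of $c$, Theorem~\ref{T1} assumes $c\ge0$ or $c\le-11/(3\sqrt6)$. The two parts of Theorem~\ref{T2} assume $c\ge1$ and $c<1/3$.

\section{Stationary case}\label{sec:ode}

\subsection{Reduction}

With $e=(\omega-\mu\alpha)/(\beta-\alpha)$, equation (\ref{cgl}) becomes
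\[
U''=-(\mu-e)U-\sigma(c-i)(|U|^2-e)U .
\]
For a nonconstant periodic solution, multiplication by $\bar U$ and integration give
\begin{equation}
\int|U|^2(|U|^2-e)=0,\qquad \int|U'|^2=(\mu-e)\int|U|^2 . \label{int}
\end{equation}
Thus $0<e<\mu$. A hole train vanishes at $0$ and $L/2$, so Poincar\'e's inequality gives $\mu>\mu-e\ge(2\pi/L)^2$. This is the necessity in Theorem~\ref{T1}.

Set $U(x)=\sqrt e\,u(\sqrt{\sigma e}\,x)$ and $s=(\mu-e)/(\sigma e)$, so that $e=\mu/(1+\sigma s)$. From now on $x$ is the rescaled variable, and
\begin{equation}
u''=-(Q+iP)u,\qquad \rho=|u|^2,\quad P=1-\rho,\quad Q=s-cP. \label{u}
\end{equation}
Nonconstant periodic solutions have $s>0$. Two explicit solutions are the pulse~\cite{HS,PS} and the standing hole~\cite{NB}:
\begin{align}
u&=\sqrt{3/2}\,\big[\mathrm{sech}(x/\sqrt{2\nu})\big]^{1-i\nu}, & s&=s_p, \label{pulse}\\
u&=\tanh(kx)\,[\cosh (kx)]^{-im}, & s&=s_h. \label{hole}
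\end{align}
Here $m=2/\nu$, $k^2=1/(3m)$ and $s_h=m^2k^2$. We record that
\begin{equation}
s_p-c=\tfrac12(\nu-1/\nu),\qquad s_h-c=2k^2. \label{rel}
\end{equation}

Introduce
\[
w=\rho',\quad g=-\mathrm{Im}(\bar uu'),\quad K=|u'|^2,\quad R=|u|,\quad p=g/\rho,\quad y=R'^2 .
\]
Differentiation of (\ref{u}) yields
\begin{gather}
g'=\rho P,\qquad w''=-(4Q+2c\rho)w+4Pg, \label{gw}\\
\rho K=w^2/4+g^2,\qquad w'=2K-2Q\rho,\qquad K'=-Qw+2Pg, \label{K}\\
R''=(p^2-Q)R,\qquad y'=(p^2-Q)w. \label{y}
\end{gather}

\subsection{Complete orbits}

We shoot from $x=0$ with the data
\begin{align*}
\mbox{case I:}\quad &u=0,\quad u'=a>0,\quad s\ge0;\\
\mbox{case II:}\quad &u=\sqrt{1-P_0},\quad u'=0,\quad 0<P_0<1,\quad 0\le s\le cP_0 .
\end{align*}
Every unimodal zero-free MAW has data of the second form, by (\ref{int}) and $w'(0)\ge0$. This already proves the last statement of Theorem~\ref{T2}.

An orbit is {\em complete} if there is $\ell>0$ with $g(\ell)=0$ and $w\ge0$ on $[0,\ell]$. By analyticity $\rho$ is then strictly increasing, and it can serve as the independent variable. The function $g$ increases in the {\em tail} $\rho<1$ and decreases in the {\em head} $\rho>1$. Hence $\ell$ is the first positive zero of $g$. This zero is simple, so $\ell$ is continuous on the set of complete orbits.

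An orbit cannot blow up while $w,g\ge0$. Indeed, $p$ is bounded in the head, so (\ref{y}) gives $w=O(\rho^{3/2})$. Then $dg/d\rho=\rho P/w$ would drive $g$ to $-\infty$ as $\rho\to\infty$.

We divide the data into three sets:
\begin{itemize}
\item $\cZ$: complete orbits with $w(\ell)=0$;
\item $\cA$: complete orbits with $w(\ell)>0$;
\item $\cB$: all other orbits.
\end{itemize}
On $\cZ$ we have $u'(\ell)=0$, so $\cZ$ is exactly the set of unimodal solutions. Their period is
\begin{equation}
L=j\,\ell\,\sqrt{\frac{1+\sigma s}{\sigma\mu}},\qquad j=4\mbox{ (case I)},\quad j=2\mbox{ (case II)}. \label{L}
\end{equation}

\subsection{Absence of stalls}

A {\em stall} of a complete orbit is a point $x_1\in[0,\ell)$ where $w=w'=0$. Every zero of $w$ in $(0,\ell)$ is a stall, and there $4Pg=w''\ge0$. The value $P=0$ would make $\rho$ constant by (\ref{gw}). So stalls lie in the tail. We write $\rho_1$, $P_1$, $S$ for the values of $\rho$, $P$, $Q$ at $x_1$. By (\ref{K}), $S=p(x_1)^2\ge0$.

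For a constant $M>0$ put
\[
F=g-Mw/2,\qquad n=1+M^2,\qquad d=M^2+3cM-2.
\]
From (\ref{gw}),
\begin{equation}
F''+2MPF=Ew,\qquad E=2MQ+(Mc-1)\rho+(1-M^2)P. \label{F}
\end{equation}
The function $E$ is affine in $\rho$ with slope $d$. For $M=\nu$ it is the constant $2\nu(s-s_p)$. When $d=0$, equation (\ref{F}) is a form of the first two equations of the 4-$D$ system of~\cite{LGC}. We shall also use $d>0$. Three identities follow from (\ref{K}) and (\ref{F}):
\begin{gather}
(F'^2+2MPF^2)'=2EwF'-2MwF^2, \label{en}\\
\rho F'=\rho^2(P+MQ)-nMw^2/4\quad\mbox{wherever }F=0, \label{zero}\\
\frac{d}{d\rho}\big[\rho^2(P+MQ)\big]=\rho E+n\rho P. \label{prim}
\end{gather}

\begin{lemma}\label{ret}
Let $x_1$ be a stall of a complete orbit. Suppose that $d\ge0$ and $E_1:=E(x_1)\ge0$, and put $\Gamma=\sqrt{P_1(P_1+2MS)}$. Then
\begin{equation}
n\Gamma-E_1\ \ge\ \sqrt{2(P_1+MS)\big[(n+1)E_1+d\rho_1\big]} . \label{key}
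\end{equation}
\end{lemma}

\Proof We have $F(x_1)=\rho_1\sqrt S$, $F'(x_1)=\rho_1P_1>0$ and $F(\ell)\le0$. Let $x_2$ be the first zero of $F$ after $x_1$, so that $F'(x_2)\le0$. On $[x_1,x_2]$ define
\[
t=\rho-\rho_1,\qquad X=\frac M4w^2-\int_{\rho_1}^{\rho}r(1-r)\,dr .
\]
Then $X(x_1)=0$, $dX/dt=-F'$ and $E=E_1+d\,t\ge0$. Integration of (\ref{en}) gives
\[
F'^2+2M\Big[PF^2+\int_{x_1}^xwF^2\Big]+2\int_{x_1}^xEX'=\rho_1^2\Gamma^2 .
\]
The bracket is nonnegative in the tail. In the head, $F$ is convex by (\ref{F}), and therefore nonincreasing up to $x_2$. Hence $\int wF^2\ge(\rho-1)F(x)^2$, and the bracket is nonnegative there too.

If $X(x)$ is the maximum of $X$ over $[x_1,x]$, integration by parts gives
\[
\int_{x_1}^xEX'=E_1X(x)+d\int_{x_1}^x\big(X(x)-X\big)w\ \ge\ E_1X(x).
\]
At such points $F'^2\le\rho_1^2\Gamma^2-2E_1X$. The running maximum $\bar X$ of $X$ thus satisfies $d\bar X/dt\le(\rho_1^2\Gamma^2-2E_1\bar X)^{1/2}$. It follows that
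\[
X(x_2)\le\rho_1\Gamma\tau-E_1\tau^2/2,\qquad \tau=\min\{t(x_2),\ \rho_1\Gamma/E_1\}>0 ,
\]
with $\tau=t(x_2)$ if $E_1=0$.

On the other hand, (\ref{zero}), (\ref{prim}) and $F'(x_2)\le0$ give
\begin{align*}
nX(x_2)&\ge\rho_1^2(P_1+MS)+\int_0^{t(x_2)}(\rho_1+t)(E_1+d\,t)\,dt\\
&\ge\rho_1^2(P_1+MS)+\rho_1E_1\tau+(E_1+d\rho_1)\tau^2/2 .
\end{align*}
Comparing the two bounds,
\[
\rho_1^2(P_1+MS)+\big[(n+1)E_1+d\rho_1\big]\tau^2/2\le\rho_1(n\Gamma-E_1)\tau .
\]
The arithmetic-geometric mean inequality now gives (\ref{key}). \End

\begin{lemma}\label{nostall}
Complete orbits have no stall in case I if $c\ge0$, nor in case II if $c\ge1$.
\end{lemma}

In each case there is an admissible $M$ for which (\ref{key}) fails. In case I this depends on a lower bound for $S$, which comes from the hole at $x=0$. The inequalities are checked in appendix~\ref{sec:est}.

\section{Shooting and the existence of periodic solutions}\label{sec:ex}

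A complete orbit without stalls has $w'(0)>0$ and $w>0$ on $(0,\ell)$. So $\cA$ is open in the situations of Lemma~\ref{nostall}. A limit of complete orbits with bounded $\ell$ is complete, so the next lemma shows that $\cB$ is open as well.

\begin{lemma}\label{len}
Let $c\ge0$ in case I, or $c>0$ in case II. Consider a sequence of complete orbits with $s$ bounded, and with $a$ tending to a limit in $(0,\infty)$, respectively $P_0$ tending to a limit in $(0,1)$. Then $\ell$ is bounded.
\end{lemma}

\Proof In the tail $u$ and $u''$ are uniformly bounded, as is $u'(0)$. Hence $u'$ is bounded there. In the head $K'\le0$ by (\ref{K}). So $K$ and $g$ are bounded on $[0,\ell]$. Since
\[
\max g=\int_1^{\rho(\ell)}\frac{\rho(\rho-1)}{w}\,d\rho,\qquad w\le2\sqrt{\rho K},
\]
$\rho$ is bounded too.

Suppose that $\ell\to\infty$. A subsequence of the translates $u(\ell+\cdot)$ converges to a bounded solution on $(-\infty,0]$ with $w,g\ge0$ and $g(0)=0$. Its $\rho$ is bounded away from zero, because the original orbits satisfy $\rho(x)\ge\rho(1)$ for $x\ge1$. As $g$ is bounded, $\rho(-\infty)=1$, and so $\rho\ge1$. By (\ref{gw}), $w$ is then concave. It is also nonnegative and integrable on a half-line, so $w\equiv0$. The limit therefore has $\rho\equiv1$, $g\equiv0$ and $s=0$.

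Along the subsequence we thus have $s\to0$, $\rho(\ell)\to1$ and $y(\ell)\to0$. By (\ref{y}),
\begin{equation}
y(\ell)=y(0)+\int_{\rho(0)}^{\rho(\ell)}(p^2+cP-s)\,d\rho . \label{yl}
\end{equation}
This forces $y(0)+cP(0)^2/2\to0$, contrary to the hypothesis. \End

\subsection{Case I: the boundary of the shooting domain}\label{sec:edge}

In this subsection $c$ is arbitrary.

{\em Large $a$.} Put $\xi=ax$ and let $(1+s)/a^2\to0$. Then $u\to\xi$, $w/a\to2\xi$ and $ag\to\xi^3/3-\xi^5/5$, with their derivatives, on bounded intervals. So there is $C=C(c)$ such that all data with $a^2\ge C(1+s)$ belong to $\cA$.

{\em Large $s$.} Put $\eta=a/\sqrt s$ and $v(\xi)=u(\xi/\sqrt s)/\eta$. We need only consider $\eta^2\le2C$. We have
\[
v''+v=s^{-1}(c-i)(1-\eta^2|v|^2)v,\qquad v(0)=0,\quad v'(0)=1.
\]
For large $s$ the first positive zero $\xi_*$ of $(|v|^2)'$ is simple and close to $\pi/2$. At that point $\sqrt s\,g/\eta^2$ equals
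\[
G(\eta^2,1/s)=\int_0^{\xi_*}|v|^2(1-\eta^2|v|^2)\,d\xi,\qquad G(\eta^2,0)=\frac\pi4-\frac{3\pi}{16}\eta^2 .
\]
The function $G$ is analytic. The orbit lies in $\cZ$ exactly when $G=0$, and it lies in $\cB$ when $G>0$.

By the implicit function theorem there is $s_1$ such that $\cZ\cap\{s\ge s_1\}$ is a single arc, parametrized by $s$. Along it $\eta^2\to4/3$ and $\ell\sqrt s\to\pi/2$ as $s\to\infty$. Thus $U\to0$ and $L\to2\pi/\sqrt\mu$. This arc is the case I branch of~\cite{LGC}. We put $a_1=\sqrt{C(1+s_1)}$.

\subsection{Case I with $c\ge0$}

Consider the rectangle $\epsilon\le a\le a_1$, $0\le s\le s_1$. Its right side lies in $\cA$. Its bottom side misses $\cZ$, so by connectedness it also lies in $\cA$. For small $\epsilon$ the corner $(\epsilon,s_1)$ lies in $\cB$. By Theorem~\ref{cross}, $\cZ$ contains a continuum joining the top side to the side $a=\epsilon$.

On the side $a=\epsilon$ we have $\ell\to\infty$ as $\epsilon\to0$, because the orbit starts near $u=0$ and has to reach $\rho=1$. All these continua contain the unique point of $\cZ$ with $s=s_1$. Together with the local arc they form a connected set. On it $L$ is continuous, unbounded, and comes arbitrarily close to $2\pi/\sqrt\mu$. So $L$ takes every value above $2\pi/\sqrt\mu$.

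\subsection{Case I with $c\le-11/(3\sqrt6)$}

This hypothesis is equivalent to $m^2\le1/6$. We now compare with the hole (\ref{hole}), whose data are $N=(k,s_h)$. We work in the region $a\ge k$, $s\ge0$ with $N$ removed.

The function $b=g/R^3$ is smooth up to $x=0$, with $b(0)=1/(3a)\le mk$. It is constant on the hole. With $J=2R'+3b(p^2-Q)$, equations (\ref{gw}) and (\ref{y}) give
\begin{gather}
Rb'=P-3R'b,\qquad (R^4b')'=-R^4J, \label{b}\\
J'=\frac{2RJ}{3b}+3b'(3p^2-Q)+\frac{2RR'}{3b}\big[9b^2(b^2-c)-2\big]. \label{J}
\end{gather}
The bracket vanishes at $b=mk$ and is negative for $0<b<mk$.

Let $\cA'\subset\cA$ and $\cZ'\subset\cZ$ consist of the orbits with $b'\le0$ on $[0,\ell]$. Let $\cB'$ be the complement of their union. By (\ref{b}), an orbit in $\cA'\cup\cZ'$ has $R'>0$ in the tail, and hence has no stall.

{\em The set $\cA'$ is open.} It suffices to show that $J(0)>0$ and that $b'<0$ on $(0,\ell]$. By (\ref{b}), $J(0)=2a-(s-c)/a$ is nonnegative. If it vanished, then $a>k$, since $N$ is excluded. We would have $J=O(x^2)$ and $b'=O(x^3)$. Then (\ref{J}) would give $J<0$, and so $b'>0$, for small $x>0$. Hence $J(0)>0$, and $b<mk$ on $(0,\ell]$.

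At an interior zero of $b'$ we would have $b''=0$, so $J=0$ and $J'<0$. Just before that point $R^4b'$ would be decreasing, and therefore positive, which is impossible. Finally, $Rb'=P<0$ at $x=\ell$.

{\em The set $\cB'$ is open.} We show that $\ell\to\infty$ along a convergent sequence in $\cA'\cup\cZ'$ only if the limit is $N$. The limit orbit has $w,g\ge0$ and $b'\le0$ for all $x>0$. Since $0\le g\le mkR^3$, the equation $g'=\rho P$ forces $\rho\to1$. Then (\ref{y}) gives $b^2\to s$ and $y\to0$. In particular $s\le b^2\le s_h$. As $p^2=b^2\rho$, we obtain from (\ref{rel})
\[
0=a^2+\int_0^1(b^2\rho-Q)\,d\rho\ \ge\ a^2-\frac{s-c}2\ \ge\ k^2-\frac{s_h-c}2=0 .
\]
So $(a,s)=N$.

{\em The segment $a=k$, $s<s_h$ misses $\cZ'$.} Take an orbit of $\cA'\cup\cZ'$ on this segment. Put $H=R'-kP$, $V=p-mkR$ and $\delta=s_h-s>0$. Then
\[
H'=R\big[2kH+(p+mkR)V+\delta\big],\qquad V'=-2(R'/R)V-3mkH .
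\]
In the tail, $b\le mk$ and (\ref{b}) give $V\le0$ and $H\ge0$. Let $T=H+2mV$. Near $x=0$ we have $H\sim k\delta x^2/2$ and $V=O(x^3)$, so $T>0$ there. At a zero of $T$ with $0<R\le1$, the bounds $p\le mkR$ and $R'\ge kP$ give
\[
T'\ge R\delta+kH\big(2/R-R^2-6m^2\big)>0 .
\]
Therefore $T>0$ up to and including the point where $\rho=1$. At that point $R'=H>0$ and $R''\ge2mkV\ge-kH$. So $w>0$ and $w'+kw\ge0$ there.

In the head put $z=\rho-1$. There
\[
-(4Q+2c\rho)\ge k^2(4-6m^2)\ge3k^2,\qquad 4g\le4mk=12m^2k^3\le2k^3 .
\]
By (\ref{gw}), $z'''\ge3k^2z'-2k^3z$. This says that $\zeta=z''+kz'-2k^2z$ satisfies $\zeta'\ge k\zeta$. As $\zeta\ge0$ on entering the head, $w'+kw\ge0$ throughout the head. Hence $w(\ell)>0$.

{\em Shooting.} Take $s_1>s_h$, and remove a half-disc of radius $\epsilon$ about $N$ from the rectangle $k\le a\le a_1$, $0\le s\le s_1$. If $C$ is large, the right side lies in $\cA'$. Indeed, there $R'\sim a$ and $b=O(1/a)$, so $J>0$. The bottom side and the left side below $N$ miss $\cZ'$, so they lie in $\cA'$ too. The left side above $N$ lies in $\cB'$, because $J(0)<0$ there.

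Theorem~\ref{cross} gives a continuum in $\cZ'$ from the top side to the semicircle. On the semicircle $\ell\to\infty$ as $\epsilon\to0$, since the hole has $\rho<1$ everywhere. As before, we obtain a connected set on which $L$ takes all values above $2\pi/\sqrt\mu$. On this set $L\to\infty$ implies $(a,s)\to N$, so $u$ tends to the hole.

The threshold has a simple meaning. The spatial eigenvalues of the plane wave emitted by the hole are $-2k$ and $k(1\pm\sqrt{1-6m^2})$. So $m^2\le1/6$ is the range of monotonic hole-shock interaction discussed by Popp {\it et al.}~\cite{Po}.

\subsection{Case I with arbitrary $c$}

We prove Theorem~\ref{T3}. Its frequencies correspond to $s>s_p$. Fix such an $s$ and take $M=\nu$, so that $E$ is a positive constant. For small $x>0$ we have $g>0$ and $F<0$. Let $x_*$ be the first positive zero of $gF$. Before it, $w>2g/\nu$. If $x_*$ were infinite, $\rho$ would pass $1$ and $g$ would then vanish. So $x_*$ is finite.

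The set of $a$ with $g(x_*)=0>F(x_*)$ is open. It contains all large $a$, by section~\ref{sec:edge}.

If $F(x_*)=0<g(x_*)$, then $F''=Ew>0$ at $x_*$. The zero of $F$ is therefore simple, and this set of $a$ is open as well. As $a\to0$,
\[
u/a\to\sinh(\lambda x)/\lambda,\qquad \lambda=\lambda_1-i\lambda_2,\quad\lambda^2=c-s-i,\quad\lambda_1>0 .
\]
For this linear solution $2g/w\to r=\lambda_2/\lambda_1$ as $x\to\infty$, and $(r-1/r)/2=s-c$. By (\ref{rel}), $r>\nu$. So for small $a$, $F$ becomes positive while $\rho<1$, and $a$ belongs to the second set.

Since $(0,\infty)$ is connected, some $a$ lies in neither set. For it $g(x_*)=w(x_*)=0$, and the orbit is in $\cZ$.

\subsection{Case II}

Write $s=cP_0(1-\theta)$ with $0\le\theta\le1$, and put $\Omega=\sqrt{2c}$.

\begin{lemma}\label{corner}
Let $c>0$. There is $P_*>0$ such that $\cZ\cap\{P_0\le P_*\}$ is a single arc, parametrized by $P_0$. Along it $\theta\to1$ and $L\to L_0$ as $P_0\to0$.
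\end{lemma}

\Proof Consider orbits of $\cZ$ with $P_0\to0$, and let $g_*=\max g$. In the tail $R''\ge(g^2-s)R$. Once $g$ exceeds a fixed $\eta>0$, the rest of the tail has length $O(\sqrt{P_0}/\eta)$. Since $g'\le P_0$, it follows that $g_*\to0$.

Put $\rho(\ell)=1+h$. Equation (\ref{yl}) reads
\[
s+ch/2=cP_0/2+\langle p^2\rangle,
\]
where the mean is taken in $\rho$ and is $O(g_*^2)$. Hence $h\to0$. In the head $w''+\Omega^2w\le0$, so by Sturm comparison the head has length at most $\pi/\Omega$. Thus $g_*=O(h)$. The displayed identity then gives $s\le cP_0/2$, that is, $\theta\ge1/2$.

The function $P/P_0$ is analytic in $(\theta,P_0)$ up to $P_0=0$. By (\ref{gw}) it equals $1-\theta(1-\cos\Omega x)$ at $P_0=0$. For $\theta\ge1/2$ and small $P_0$, the first positive zero of $w$ is therefore simple and near $\pi/\Omega$. There $g/P_0=(1-\theta)\pi/\Omega+O(P_0)$. The implicit function theorem gives a unique curve of zeros, and $\theta<1$ on it by (\ref{int}). Finally, (\ref{L}) gives $L\to L_0$. \End

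This arc is the case II branch of~\cite{LGC}. Now let $c\ge1$, and consider the rectangle $P_*\le P_0\le1-\epsilon$, $0\le\theta\le1$.

On the side $\theta=0$ we have $w(0)=w'(0)=0$. By Lemma~\ref{nostall} these orbits are not complete, so this side lies in $\cB$. On the side $\theta=1$ we have $s=0$, and (\ref{K}) integrates to
\[
w/2=cg+\int_0^xK .
\]
So $w$ stays positive, and bounded below away from $x=0$, until $g$ vanishes. This side lies in $\cA$.

Theorem~\ref{cross} gives a continuum in $\cZ$ from $P_0=P_*$ to $P_0=1-\epsilon$. On the latter side $\ell\to\infty$ as $\epsilon\to0$. Joined to the local arc, these continua form a connected set on which $L$ takes every value above $L_0$.

\section{Analytic form of the long-period limit}\label{sec:lim}

Consider any sequence in $\cZ$ with $L\to\infty$, where $c\ge0$ in case I and $c>0$ in case II. By section~\ref{sec:edge}, $s$ and $a$ are bounded in case I. In case II, $s\le c$. Hence $\ell\to\infty$. Lemmas~\ref{len} and~\ref{corner} show that $a\to0$, respectively $P_0\to1$.

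Take $M=\nu$, so that $E=2\nu(s-s_p)$. By (\ref{en}), the quantity
\[
W=F'^2+2\nu PF^2+2E\Big(\frac\nu4w^2-\frac{\rho^2}2+\frac{\rho^3}3\Big)
\]
satisfies $W'=-2\nu wF^2\le0$. Integration of (\ref{prim}) from $\rho=0$ gives
\begin{equation}
P+\nu Q=E/2+n(3-2\rho)/6. \label{PQ}
\end{equation}
At $x=0$ and $x=\ell$ we have $F=0$. There (\ref{zero}) and (\ref{PQ}) turn $W$ into a sum of squares:
\[
W=(F'-E\rho/n)^2+(\nu E\rho/n)^2 .
\]

Now $W(\ell)\le W(0)\to0$ and $\rho(\ell)>1$. Hence $E\to0$ and $F'(\ell)\to0$. Since $F'=\rho(P+\nu Q)$ at $x=\ell$, equation (\ref{PQ}) gives
\[
s\to s_p,\qquad \rho(\ell)\to3/2 .
\]
Together with $u'(\ell)=0$, these are the data of the pulse (\ref{pulse}) at its maximum. So $u(\ell+\cdot)$ converges to the pulse, up to a phase. This completes the proofs of Theorems~\ref{T1} and~\ref{T2}(a).

If $0<c<1/3$, then $\nu>1$, and $s_p>c$ by (\ref{rel}). Unimodal zero-free MAWs have $s<c$, so their periods cannot tend to infinity. This proves Theorem~\ref{T2}(b).

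\section{Conclusion}

We have replaced the local existence theorems for stationary MAWs by global ones, which control the minimal period, the zeros and the shape of the amplitude. In case I the range of periods is exact throughout the Benjamin-Feir-Newell unstable regime. In case II some restriction on the coefficients is necessary. For the example $\alpha=1.5$, $\beta=-1.2$ of~\cite{LGC}, we have $c=8/27$. There unimodal hole trains exist for all $L>2\pi/\sqrt\mu$, whereas unimodal zero-free MAWs have bounded period.

We do not prove uniqueness away from onset, and we make no claim about stability. For $-11/(3\sqrt6)<c<0$ we obtain the frequencies of Theorem~\ref{T3}, but we do not determine the range of periods. In case II the interval $1/3\le c<1$ remains undecided.

\appendix
\section{Proof of Lemma~\ref{nostall}}\label{sec:est}

\subsection*{A lower bound for $S$ in case I}

Let $c\ge0$, so that $Q\le S$ before the stall. The integrals below are taken in $\rho$ over $[0,\rho_1]$. Put $\Phi=\int g^2$. Since $y(x_1)=0$, integration by parts and (\ref{y}) give
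\[
2\int\rho y=\int(Q\rho^2-g^2)\le S\rho_1^3/3-\Phi .
\]
Next, $g(0)=0$ and $dg/d\rho=P\sqrt\rho/(2\sqrt y)$. With the Cauchy-Schwarz inequality,
\[
\Big(\int(\rho_1^2-\rho^2)P\sqrt{\rho/y}\Big)^2=\Big(4\int\rho g\Big)^2\le\frac{16}3\rho_1^3\Phi .
\]
H\"older's inequality now yields
\[
\Big(\int\big[(\rho_1^2-\rho^2)P\rho\big]^{2/3}\Big)^3\le\frac83\rho_1^3\,\Phi\Big(\frac{S\rho_1^3}3-\Phi\Big)\le\frac2{27}S^2\rho_1^9 .
\]
After the substitution $\rho=\rho_1t$, this becomes
\[
2\sqrt2\,S\ge6\sqrt3\,I(P_1)^{3/2},\qquad I(P)=\int_0^1\big[t(1-t^2)(1-t+Pt)\big]^{2/3}dt .
\]
By the reverse Minkowski inequality, $I^{3/2}$ is concave on $[0,1]$. By concavity, $(1+t)^{2/3}\ge1+0.58\,t$ on $[0,1]$. In terms of Euler's Beta function,
\begin{align*}
I(0)&\ge B(\tfrac53,\tfrac73)\,(1+0.58\cdot\tfrac5{12})>0.222,\\
I(1)&\ge B(\tfrac53,\tfrac53)\,(1+0.58\cdot\tfrac12)>0.378,
\end{align*}
where $B(\frac53,\frac73)=8\pi/(81\sqrt3)>0.1791$ and $B(\frac53,\frac53)>0.2933$. The corresponding values of $6\sqrt3\,I^{3/2}$ exceed $1.08$ and $2.38$. Therefore
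\begin{equation}
\delta:=2\sqrt2\,S-1\ \ge\ 0.08+1.3P_1 . \label{S}
\end{equation}

\subsection*{Case I, $c\ge0$}

Take $M=\sqrt2$. Then $n=3$, $d\ge0$, $E_1\ge\delta>0$ and $\Gamma^2=P_1(P_1+1+\delta)$. Inequality (\ref{key}) implies $(3\Gamma-\delta)^2\ge4\delta(2P_1+1+\delta)$, that is,
\[
0\ge3\delta^2+4\delta+(6\Gamma-P_1)\delta-9P_1(1+P_1).
\]
By (\ref{S}), $\Gamma^2\ge3.3P_1^2$, so $6\Gamma-P_1\ge9P_1$. Using (\ref{S}) again, the right side is at least
\[
0.3392-2.456P_1+7.77P_1^2 .
\]
This quadratic has negative discriminant and is positive, a contradiction.

\subsection*{Case II, $c\ge1$}

We use $\Gamma\le P_1+MS$.

If $P_1<1/2$, take $M=1$. Then $n=2$, $d\ge2$ and $E_1\ge2S$. The left side of (\ref{key}) is at most $2P_1$. The right side is at least $2\sqrt{P_1\rho_1}>2P_1$.

If $P_1\ge1/2$, take $M=0.8$. Then $n=1.64$, $d\ge1.04$ and
\[
E_1\ge1.6S+0.36P_1-0.2\rho_1>0 .
\]
The left side of (\ref{key}) is at most $1.28P_1+0.2\rho_1$. The square of the right side is at least $1.9P_1^2+1.024P_1\rho_1$. As $\rho_1\le P_1$, this exceeds $(1.28P_1+0.2\rho_1)^2$.

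In both ranges (\ref{key}) fails, which completes the proof.

\section{Theorem used in the proofs}\label{sec:top}

The following is a classical separation property of the plane~\cite{Ne}. Its use in two-parameter shooting goes back to McLeod and Serrin~\cite{MS}.

\begin{theorem}\label{cross}
Let $D$ be a closed topological disc whose boundary consists of four consecutive closed arcs $\gamma_1,\dots,\gamma_4$. Let $\cA\supset\gamma_1$ and $\cB\supset\gamma_3$ be disjoint, relatively open subsets of $D$. Then $D\setminus(\cA\cup\cB)$ contains a compact connected set that meets both $\gamma_2$ and $\gamma_4$.
\end{theorem}

\end{document}
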